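\documentclass[10pt,oneside,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Sharp thresholds for the optimal decoding of concatenated quantum codes}
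\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study maximum-likelihood decoding of a stabilizer code which is concatenated with itself $k$ times and exposed to independent Pauli noise. As $k\to\infty$, decoding succeeds at low noise and is no better than guessing at high noise. Since Poulin's simulations of the five-qubit and Steane codes \cite{Po06}, the passage between these regimes has been treated as a sharp threshold. The classical threshold theorems do not apply, however, because quantum codes are degenerate.

We prove sharpness for every stabilizer code with one logical qubit and distance at least two. There are two critical noise levels, possibly equal, and the success probability tends to $1$ below the first, to $1/2$ between them, and to $1/4$ above the second. For $\F_4$-linear codes under depolarizing noise the two levels coincide. This covers the five-qubit and Steane codes.

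Our second result is quantitative. For CSS codes under independent bit and phase flips, the transition window shrinks exponentially in $k$.

The proofs show that, away from finitely many trivial channels, the decoding recursion on the tree keeps amplifying perturbations of the noise.
\end{abstract}

\noindent\textbf{Keywords:} Concatenated codes, stabilizer codes, sharp thresholds, belief propagation, recursions on trees, Efron--Stein inequality.\\
\textbf{MSC2020 subject classifications:} 81P73 (primary); 60K35, 82B26, 94B35 (secondary).

\tableofcontents

\section{Introduction}

Concatenation is the oldest method of making quantum information arbitrarily reliable \cite{KL96,Go97}. One qubit is encoded into $n$ qubits, each of these is encoded again, and so on along an $n$-ary tree. If every level is decoded separately, the effective noise follows a finite-dimensional polynomial iteration, which was analyzed in \cite{RDM02,FKSS06}.

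Poulin \cite{Po06} showed that the \emph{optimal} decoder is also efficient: it passes posterior distributions from the leaves to the root. For the five-qubit code and the Steane code under depolarizing noise, his simulations indicate an abrupt transition at an error probability near $0.188$. Fern \cite{Fe08} estimated such thresholds from the noise level at which the entropy of the logical error equals one bit. Related decoding problems on trees, including noisy encoders, are studied in \cite{YM23,SHG24}.

Under optimal decoding the effective noise follows an iteration on an infinite-dimensional space of probability measures. The perfect channel and the useless channel are attracting fixed points. This does not yet give a sharp threshold. Between the two basins there could be a whole interval of noise levels for which the iteration approaches an intermediate fixed point, cycles, or does not settle at all. In this paper we determine what happens between the basins.

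For classical linear codes of growing distance, sharpness of the decoding threshold is a theorem of Tillich and Z\'emor \cite{TZ00}, in the tradition of Margulis \cite{Ma74}. Their proof uses that decoding failure is an increasing event in the set of errors. For erasures the same monotonicity holds for quantum codes, and for CSS codes one obtains the S-shaped iteration of Moore and Shannon \cite{MS56}. Under Pauli noise this monotonicity is lost: the decoder compares total weights of cosets of the stabilizer, and additional errors can turn a failure into a success. Our starting point is instead the comparison between the variance of a posterior mean and the derivative of its mean-square error, which Reeves and Pfister \cite{RP24} used for Reed--Muller codes.

\medskip
{\bf Codes and noise.} We allow any stabilizer code which encodes one qubit and has distance at least two. Each physical qubit is hit by the Pauli operators $\sX,\sY,\sZ$ at fixed rates during a time $t$, independently of the other qubits. This includes depolarizing noise, biased noise, and independent bit and phase flips. The decoder sees the full syndrome and must choose among four logical classes. We write $F_k(t)$ for its optimal success probability after $k$ levels.

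\medskip
{\bf Result 1 (At most three phases, with sharp transitions).}
\emph{Except at two values of $t$ at most, $F_k(t)$ converges to $1$, $1/2$ or $1/4$.}
The three values correspond to keeping a qubit, one classical bit, or nothing, see Theorem \ref{thm:phases}. The middle phase can occur. It is absent for $\F_4$-linear codes under depolarizing noise (Corollary \ref{cor:single}), which proves the single sharp transition seen in \cite{Po06}.

\medskip
{\bf Result 2 (Width of the transition).}
\emph{For CSS codes under independent bit and phase flips, the transition takes place in a window whose width is at most a negative power of the block length.}
This is Theorem \ref{thm:window}.

\medskip
{\bf Novelties.} We are not aware of an earlier proof of sharpness in this setting, even for the five-qubit or the Steane code. The main new ingredient is a sign-change identity (Lemma \ref{lem:sign}). It shows that the Efron--Stein inequality loses a fixed factor at every level of the tree at which the messages leave all symbols plausible. Messages which rule out some symbols need a second argument, based on limiting backward orbits of the recursion. The conclusion resembles the multilevel polarization of polar codes \cite{PB13,SP13}. There it follows from a martingale, because mutual information is conserved. Concatenation does not conserve mutual information.

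\section{Model and main results}\label{sec:model}

We first describe stabilizer codes and their optimal decoding in terms of linear algebra over $\F_2$, following \cite{Go97,CRSS98}, and then state the results.

\subsection{Concatenated stabilizer codes and Pauli noise}

\textbf{Stabilizer codes.} Let $G=\F_2^2=\{0,\sX,\sY,\sZ\}$ be the Pauli group modulo phases, with its symplectic form. A stabilizer code on $n$ qubits with one logical qubit is an isotropic subspace $S\subset G^n$ of dimension $n-1$. Put $N:=S^\perp$. A choice of logical operators gives a linear surjection $\pi:N\to G$ with kernel $S$. We write $N_a:=\pi^{-1}(a)$, and $\pr_i$ for the projection to coordinate $i$. The code has \emph{distance at least two} if
\begin{equation}\label{eq:C1}
\pi(c)=0\quad\text{for every $c\in N$ with at most one nonzero coordinate.}
\end{equation}
This implies the following case of the cleaning lemma \cite{BT09}:
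\begin{equation}\label{eq:C2}
\pr_i S=\pr_i N\quad\text{for all } i.
\end{equation}
Indeed, let $xe_i$ be the word with $x$ in position $i$ and zeros elsewhere. The symplectic complements of the two sides are $\{x:xe_i\in N\}$ and $\{x:xe_i\in S\}$, and these agree by \eqref{eq:C1}.

\textbf{Concatenation.} Let $N^{(0)}=G$ and let $\pi^{(0)}$ be the identity. The space $N^{(k)}\subset G^{n^k}$ consists of the words $(c^1,\dots,c^n)$ with $c^i\in N^{(k-1)}$ and $(\pi^{(k-1)}c^i)_{i\le n}\in N$. Applying $\pi$ to the latter vector defines $\pi^{(k)}$. We write $N^{(k)}_a$ for the fibres of $\pi^{(k)}$ and $S^{(k)}:=N^{(k)}_0$. For $k\ge1$ this is again a stabilizer code of distance at least two.

\textbf{Noise.} Fix rates $r_\sX,r_\sY,r_\sZ\ge0$, at least two of them positive. Let $w_t$ be the law at time $t$ of the random walk on $G$ which starts at $0$ and adds $x$ at rate $r_x$. The error $\xi\in G^{n^k}$ has independent coordinates with law $w_t$, and we denote its law by $\mathbf w_t$. Unit rates give depolarizing noise with error probability $p=\frac34(1-e^{-4t})$. The case $r_\sY=0$ gives independent bit and phase flips.

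\textbf{Optimal decoding.} The syndrome is the coset $\xi+N^{(k)}$. Decoding succeeds if it finds the coset $\xi+S^{(k)}$. Put
\begin{equation}\label{eq:message}
m^{(k)}_\xi(a):=\frac{\mathbf w_t(\xi+N^{(k)}_a)}{\mathbf w_t(\xi+N^{(k)})},\qquad a\in G.
\end{equation}
These are the posterior probabilities of the four candidates, labelled so that $a=0$ is the correct one. The optimal success probability is
\[
F_k(t):=\E\max_{a\in G}m^{(k)}_\xi(a).
\]

\subsection{Sharp transitions for all stabilizer codes}

\begin{theorem}[Three phases]\label{thm:phases}
Consider a stabilizer code with one logical qubit and distance at least two, and noise rates as above. There are $0<t_1\le t_2<\infty$ such that
\[
\lim_{k\to\infty}F_k(t)=
\begin{cases}
1,& t<t_1,\\
1/2,& t_1<t<t_2,\\
1/4,& t>t_2.
\end{cases}
\]
In the three cases the posterior \eqref{eq:message} is asymptotically uniform on one, two and four classes, respectively.
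\end{theorem}

Let $\omega$ be the automorphism of $G$ which permutes $\sX,\sY,\sZ$ cyclically. The code is \emph{$\F_4$-linear} if $S$ is invariant under applying $\omega$ in all coordinates. The five-qubit code and the Steane code are examples.

\begin{corollary}[A single threshold]\label{cor:single}
For an $\F_4$-linear code as in Theorem \ref{thm:phases} under depolarizing noise, there is $p_c\in(0,3/4)$ such that the optimal success probability tends to $1$ for $p<p_c$ and to $1/4$ for $p_c<p\le3/4$.
\end{corollary}

In particular, for such a code, any error probabilities $p_k\in[0,3/4]$ at which the mean entropy of $m^{(k)}_\xi$ equals one bit converge to $p_c$. This justifies the entropy criterion of \cite{Fe08} in this case.

\subsection{An exponentially small window for CSS codes}

In a CSS code, $S$ and $N$ split into an $\sX$-part and a $\sZ$-part, and we choose logical operators respecting the splitting. If bit and phase flips are independent, the two parts are decoded independently and $F_k$ is the product of their success probabilities. By symmetry it suffices to treat one part. Let $f_k(q)$ be the optimal success probability against independent bit flips of probability $q\in[0,1/2]$.

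\begin{theorem}[Transition window]\label{thm:window}
For every CSS code with one logical qubit and distance at least two there are $q_c\in(0,1/2)$ and $\gamma>0$ with the following property. For each $\eta>0$ there is $C<\infty$ such that, for all $k$,
\[
f_k(q)\ge1-\eta\ \text{ if }\ q\le q_c-Ce^{-\gamma k},
\qquad
f_k(q)\le\tfrac12+\eta\ \text{ if }\ q\ge q_c+Ce^{-\gamma k}.
\]
\end{theorem}

The two parts of the Steane code are identical. Hence Theorem \ref{thm:window} shows that $t_1<t_2$ for this code when $r_\sY=0$ and $r_\sX\ne r_\sZ$. We make no claim about the behavior exactly at the critical points.

\section{Proof of Theorem \ref{thm:phases} (three phases) via amplification of perturbations}\label{sec:phases}

We describe the law of the posterior by a recursion, and measure how strongly this law reacts to a change of $t$. The total reaction over an interval of $t$ is bounded. On the other hand, the recursion amplifies it relative to the variance of the posterior. This will force the variance to vanish.

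\subsection*{Recursive description of the decoder via messages}

Let $\Delta$ be the simplex of probability vectors on $G$. Its elements are called \emph{messages}. For $x\in G$ put $(\tau_xm)(a):=m(a+x)$. A \emph{channel} is a probability measure on $\Delta$ of the form
\[
\mu(dm)=|G|\,m(0)\,\bar\mu(dm),
\]
where $\bar\mu$ is a probability measure invariant under all $\tau_x$. The image of $\mu$ under $\tau_x$ is
\begin{equation}\label{eq:shift}
\mu_x(dm)=|G|\,m(x)\,\bar\mu(dm)\ \ge\ m(x)\,\mu(dm),
\end{equation}
and $\bar\mu$ is the average of the $\mu_x$. We regard $\mu_x$ as the law of the output when the input is $x$. For a uniform input, the output $m$ is then the posterior of the input. This is the usual representation of a symmetric channel, see \cite{RU08} for the binary case. The set $\M$ of channels is compact in the weak topology. Note that $m(0)>0$ holds $\mu$-almost surely.

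For a subgroup $H$ of $G$, let $\delta_H\in\M$ be the point mass at the uniform distribution on $H$. Thus $\delta_{\{0\}}$ is the perfect channel and $\delta_G$ the useless one. We say that $\mu$ \emph{lives on $H$} if $\supp m\subset H$ holds $\mu$-almost surely.

\begin{lemma}\label{lem:elementary}
Let $\mu\in\M$.
\begin{enumerate}[a)]
\item If $\supp m$ is $\mu$-almost surely equal to a fixed set, this set is a subgroup. If $\mu$ is a point mass, then $\mu=\delta_H$ for a subgroup $H$.
\item If $\mu(m(z)>0)=0$ for some $z$, then $|\supp m|\le2$ holds $\mu$-almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, if the support $A$ has positive probability and $x\in A$, then $A+x$ has positive probability. This gives the first claim. It also gives b), since $\{0,x,y\}+x=\{0,x,z\}$ for distinct nonzero $x,y,z$. If $\mu$ is the point mass at $m$, then \eqref{eq:shift} gives $\tau_xm=m$ for all $x\in\supp m$.
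\end{proof}

The message passing rule of \cite{Po06} is
\[
\Phi(m_1,\dots,m_n)(a):=\frac{\sum_{c\in N_a}\prod_i m_i(c_i)}{\sum_{c\in N}\prod_i m_i(c_i)}.
\]
It satisfies
\begin{equation}\label{eq:covariance}
\Phi(\tau_{c_1}m_1,\dots,\tau_{c_n}m_n)=\tau_{\pi(c)}\Phi(m_1,\dots,m_n),\qquad c\in N.
\end{equation}
Let $T\mu$ be the law of $\Phi(m_1,\dots,m_n)$ for independent $m_i$ with law $\mu$.

We often use the following \emph{one-level experiment}. Draw $X\in G$ from a prior $b$, draw $C$ uniformly from $N_X$, and given $C$ draw independent messages $m_i\sim\mu_{C_i}$. The likelihood of $X=a$ is proportional to $\Phi(m_1,\dots,m_n)(a)$. By \eqref{eq:covariance}, the law of $\Phi$ given $C$ is the image of $T\mu$ under $\tau_X$. Taking $b$ uniform shows that $T\mu$ is a channel. The map $T:\M\to\M$ is continuous, because $\Phi$ is continuous wherever all $m_i(0)>0$.

Let $\mu_k^t$ be the law of the message \eqref{eq:message}. The recursive definition of $N^{(k)}$ gives $\mu_k^t=T^k\mu_0^t$. Moreover $F_k(t)=F(\mu_k^t)$ for the continuous functional $F(\mu):=\int\max_am(a)\,d\bar\mu$, and $F(\delta_H)=1/|H|$.

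A family $(\nu^t)$ of channels is \emph{ordered} if $t\mapsto\int\phi\,d\bar\nu^t$ is nonincreasing for every continuous convex $\phi$ on $\Delta$. Each family $\mu_k=(\mu_k^t)_t$ is ordered by Jensen's inequality, since increasing $t$ adds independent noise. Countably many convex functions span a dense subspace of $C(\Delta)$. Hence, by Helly's selection theorem, every sequence of ordered families has a subsequence which converges at every $t$, and the limit is ordered.

\subsection*{The two basins of attraction}

We use the continuous functionals
\[
B(\mu):=\max_{x\ne0}|G|\int\sqrt{m(0)m(x)}\,d\bar\mu,\qquad
\ell_H(\mu):=|G|\int\min_{a\in H}m(a)\,d\bar\mu,\qquad
\theta:=1-\ell_G,
\]
all with values in $[0,1]$. Here $B$ vanishes only at $\delta_{\{0\}}$, and $\theta$ only at $\delta_G$. The following standard estimates are proved in Appendix B.

\begin{lemma}\label{lem:traps}
For all $\mu\in\M$ we have $B(T\mu)\le|N|\,B(\mu)^2$ and $\theta(T\mu)\le\binom n2\theta(\mu)^2$.
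\end{lemma}

Thus the open sets
\begin{equation}\label{eq:traps}
O_+:=\{B<1/(2|N|)\},\qquad O_-:=\{\theta<1/n^2\}
\end{equation}
are mapped into themselves by $T$, and orbits in them converge to $\delta_{\{0\}}$ and $\delta_G$, respectively. The basins $\U_\pm:=\bigcup_kT^{-k}O_\pm$ are open. Define
\[
t_1:=\sup\{t:\mu_0^t\in\U_+\},\qquad t_2:=\inf\{t:\mu_0^t\in\U_-\}.
\]
We have $\mu_0^t\in\U_+$ if and only if $F_k(t)\to1$, and $\mu_0^t\in\U_-$ if and only if $F_k(t)\to1/4$. Each $F_k$ is nonincreasing. Also $\mu_0^t$ tends to $\delta_{\{0\}}$ as $t\to0$ and to $\delta_G$ as $t\to\infty$. Therefore $0<t_1\le t_2<\infty$, and the first and third cases of Theorem \ref{thm:phases} hold. The content of the theorem is that nothing but the value $1/2$ occurs in between.

\subsection*{Steep families and backward orbits}

For weights $b:G\to[0,\infty)$, not all zero, and a function $g:G\to\R$, define
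\[
\psi_{b,g}(m):=\frac{\sum_xb(x)g(x)m(x)}{\sum_xb(x)m(x)},
\]
\[
R_{b,g}(\mu):=\sum_xb(x)\int\big(g(x)-\psi_{b,g}\big)^2d\mu_x,\qquad
V_{b,g}(\mu):=\sum_xb(x)\Var_{\mu_x}(\psi_{b,g}).
\]
Terms with $b(x)=0$ are omitted. If $b$ is a probability vector, $\psi_{b,g}$ is the posterior mean of $g$ under the prior $b$, and $R_{b,g}$ is its mean-square error. Both $R_{b,g}$ and $V_{b,g}$ are homogeneous of degree one in $b$. They are continuous on $\M$, since $\psi_{b,g}$ is bounded, and is continuous on $\{m(x)>0\}$ whenever $b(x)>0$.

Throughout, $J\subset(0,\infty)$ is a compact interval, and $\Ent(h):=\E[h\log h]-\E h\log\E h$.

\begin{definition}[Steepness]\label{def:steep}
Let $\rho:J\to[0,\infty)$ be bounded and measurable. A family $(\nu^t)_{t\in J}$ is \underline{$\rho$-steep} if, for all $b,g$ and all $s<t$ in $J$,
\begin{equation}\label{eq:steep}
R_{b,g}(\nu^t)-R_{b,g}(\nu^s)\ge\int_s^t\rho(u)\,V_{b,g}(\nu^u)\,du .
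\end{equation}
\end{definition}

Put $V_*(\mu):=\sum_x\Var_\mu(m(x))$. By Lemma \ref{lem:elementary}, this continuous functional vanishes exactly at the channels $\delta_H$. Taking $b\equiv1$ and $g=\one_{\{x\}}$ in \eqref{eq:steep} and summing over $x$ shows that every $\rho$-steep family satisfies
\begin{equation}\label{eq:budget}
\int_J\rho(t)\,V_*(\nu^t)\,dt\le|G|^2 .
\end{equation}

\begin{lemma}[Initial steepness]\label{lem:initial}
There is $c_J>0$ such that, for every $k$, the family $\nu=\mu_k$ is $c_J$-steep on $J$ and satisfies
\begin{equation}\label{eq:LS}
R_{b,g}(\nu^t)-R_{b,g}(\nu^s)\ge c_J\int_s^tb(0)\Ent_{\nu^u}\big((\psi_{b,g}-a)^2\big)\,du
\end{equation}
for all $b$ with $b(0)>0$, all $g$, all $a\in\{0,1\}$ and all $s<t$ in $J$.
\end{lemma}

The main technical input is that one level of the recursion improves steepness.

\begin{proposition}[Gain of steepness]\label{prop:gain}
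Let $H\ne\{0\}$ be a subgroup of $G$ such that
\begin{equation}\label{eq:C2H}
\pr_i(S\cap H^n)=\pr_i(N\cap H^n)\quad\text{for all }i.
\end{equation}
Let $(\nu^t)_{t\in J}$ be ordered and $\rho$-steep, and let $E\subset J$ be a measurable set such that $\nu^t$ lives on $H$ for $t\in E$. Then $(T\nu^t)_{t\in J}$ is $\rho'$-steep, where
\[
\rho'(t):=\rho(t)\Big(1+\tfrac18\,\ell_H(\nu^t)^{n-1}\one_E(t)\Big).
\]
\end{proposition}

By \eqref{eq:C2}, the proposition always applies with $H=G$ and $E=J$. It gives unbounded steepness unless $\ell_G(\mu_k^t)\to0$. To treat that case we pass to limits.

\begin{definition}[Admissible orbit]\label{def:orbit}
An \underline{admissible orbit} on $J$ is a sequence $(\nu_r)_{r\le0}$ of ordered families on $J$ such that
\begin{enumerate}[i)]
\item $\nu_{r+1}^t=T\nu_r^t$ for all $r<0$ and $t\in J$;
\item $\nu_r^t\notin\U_+$ for all $r\le0$ and $t\in J$;
\item each $\nu_r$ is $c_J$-steep and satisfies \eqref{eq:LS}.
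\end{enumerate}
\end{definition}

All these properties are preserved under pointwise limits. This follows from continuity of $T$ and of the functionals involved, openness of $\U_+$, and bounded convergence. Also, $(\nu_{r+j})_{r\le0}$ is admissible for each $j\le0$.

\begin{proposition}[Supports are deterministic]\label{prop:supports}
In every admissible orbit, for almost every $t\in J$ and all $r\le0$, the set $\supp m$ is $\nu_r^t$-almost surely equal to a fixed subgroup $H_r(t)\neq\{0\}$.
\end{proposition}

\begin{proposition}[Supports of order two]\label{prop:two}
In every admissible orbit, for almost every $t\in J$ such that all $H_r(t)$ have order two, we have $\nu_0^t=\delta_{H_0(t)}$.
\end{proposition}

Lemma \ref{lem:initial} and the three propositions are proved in Subsections \ref{sub:initial}--\ref{sub:two}. We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{thm:phases}]
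Suppose that $t_1<t_2$ and let $J\subset(t_1,t_2)$. Then $\mu_k^t\notin\U_+\cup\U_-$ for all $k$ and all $t\in J$. By a diagonal argument, any sequence of levels tending to infinity has a subsequence $(k_j)$ such that
\[
\nu_r^t:=\lim_{j\to\infty}\mu_{k_j+r}^t
\]
exists for all $r\le0$ and $t\in J$. By Lemma \ref{lem:initial}, this is an admissible orbit. We claim that $V_*(\nu_0^t)=0$ for almost every $t$. Put
\[
\rho_k(t):=c_J\prod_{i<k}\Big(1+\tfrac18\ell_G(\mu_i^t)^{n-1}\Big),\qquad
E:=\Big\{t\in J:\sup_k\rho_k(t)<\infty\Big\}.
\]
By Proposition \ref{prop:gain}, $\mu_k$ is $\rho_k$-steep. Fatou's lemma and \eqref{eq:budget} prove the claim on $J\setminus E$.

For $t\in E$ we have $\ell_G(\mu_k^t)\to0$, hence $\ell_G(\nu_r^t)=0$ for all $r$. Thus the messages almost surely do not have full support. By Proposition \ref{prop:supports}, all $H_r(t)$ have order two for almost every $t\in E$. Proposition \ref{prop:two} proves the claim on $E$.

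Since $\nu_0^t\notin\U_+\cup\U_-$, it follows that $\nu_0^t=\delta_{H(t)}$ with $|H(t)|=2$ for almost every $t$. For subgroups $H,H'$ of order two, the convex function $(2\sum_{a\in H}m(a)-1)^2$ has integral $\one\{H=H'\}$ under $\bar\delta_{H'}$. As $\nu_0$ is ordered, $H(t)$ is therefore a fixed subgroup $H$. Using the ordering once more, $\nu_0^t=\delta_H$ at every interior point $t$ of $J$.

Hence, for each $t\in(t_1,t_2)$, every limit point of $(\mu_k^t)_k$ is of the form $\delta_H$ with $|H|=2$. In particular $F_k(t)\to1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
The map $\omega$ preserves the symplectic form, so it preserves $N$ together with $S$. It satisfies $1+\omega+\omega^2=0$. The induced automorphism of $N/S\cong G$ satisfies the same identity, and so equals $\omega$ or $\omega^2$. Consequently $T$ maps $\omega$-invariant channels to $\omega$-invariant channels. For depolarizing noise $\mu_0^t$ is $\omega$-invariant, hence so are all limit points of $(\mu_k^t)_k$. No $\delta_H$ with $|H|=2$ is $\omega$-invariant. Therefore $t_1=t_2$.
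\end{proof}

\subsection{Initial steepness}\label{sub:initial}

\begin{proof}[Proof of Lemma \ref{lem:initial}]
We may assume that $b$ is a probability vector. Let $X\sim b$, let $C$ be uniform on $N_X^{(k)}$, and put $Y:=C+\xi$. The posterior mean of $g(X)$ is $\Psi_t(Y):=\psi_{b,g}(m_Y^{(k)})$. Given $C$, the message $m^{(k)}_Y=\tau_Xm^{(k)}_\xi$ has law $(\mu_k^t)_X$.

Put $Q_t(y):=\PP(Y=y)>0$ and $P_t:=Q_t\Psi_t$. Both solve the forward equation
\[
\partial_th(y)=\sum_{j,x}r_x\big(h(y+xe_j)-h(y)\big).
\]
We have $R_{b,g}(\mu_k^t)=\E g(X)^2-\sum_yP_t(y)^2/Q_t(y)$ and $\partial_t(P_t^2/Q_t)=2\Psi_t\,\partial_tP_t-\Psi_t^2\,\partial_tQ_t$. Summing over $y$ gives
\begin{equation}\label{eq:derivative}
\partial_tR_{b,g}(\mu_k^t)=\sum_{j,x}r_x\,\E\big(\Psi_t(Y+xe_j)-\Psi_t(Y)\big)^2 .
\end{equation}

The jumps of positive rate generate $G$, and the weights $w_t(x)$ are bounded below on $J$. By the Poincar\'e and logarithmic Sobolev inequalities on a finite connected graph \cite{DS96}, there is $c_J>0$ such that
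\[
\sum_xr_x\,\E_{w_t}\big(h(\cdot+x)-h\big)^2\ge c_J\max\big\{\Var_{w_t}(h),\Ent_{w_t}(h^2)\big\}
\]
for all $h:G\to\R$ and $t\in J$. Variance and entropy are subadditive under product measures \cite{BLM13}, so both inequalities hold for $\mathbf w_t$ with the same constant. We apply them in \eqref{eq:derivative}, conditionally on $C$, to the function $\xi\mapsto\Psi_t(C+\xi)-a$. For the entropy we keep only the contribution of $X=0$. Integration over $t$ gives both assertions.
\end{proof}

\subsection{Sign changes and the gain of steepness}\label{sub:gain}

The next lemma says that replacing one incoming message by another cannot raise the posterior mean for all values of the remaining messages. A suitable translation of these messages by a stabilizer cancels or reverses the effect.

\begin{lemma}[Sign change]\label{lem:sign}
Assume \eqref{eq:C2H}, let $\mu$ live on $H$, let $b(0)>0$, and put $f:=\psi_{b,g}\circ\Phi$. Fix a coordinate $i$ and messages $m,m'$ supported in $H$ with $m(0),m'(0)>0$. Let
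\[
D:=f|_{m_i=m}-f|_{m_i=m'},
\]
a function of $(m_j)_{j\ne i}$. If these messages are independent with law $\mu$, then each of the events $\{D\le0\}$ and $\{D\ge0\}$ has probability at least $\frac14\ell_H(\mu)^{n-1}$.
\end{lemma}

\begin{proof}
Let $L$ be the subgroup in \eqref{eq:C2H}. First fix messages $(m_j)_{j\ne i}$ whose supports all equal $H$. Only words in $N\cap H^n$ contribute to $\Phi$, so
\[
f=\frac{\sum_{x\in L}\alpha(x)m_i(x)}{\sum_{x\in L}\beta(x)m_i(x)},\qquad
\beta(x):=\sum_{\substack{c\in N\cap H^n\\c_i=x}}b(\pi c)\prod_{j\ne i}m_j(c_j),
\]
where $\alpha$ is defined like $\beta$ with $bg$ in place of $b$.

For each $s\in L$ choose $c^s\in S\cap H^n$ with $c^s_i=s$. Let $D_s$ be the value of $D$ at $(\tau_{c^s_j}m_j)_{j\ne i}$. Since $\pi(c^s)=0$, this translation replaces $\alpha$ and $\beta$ by $\alpha(\cdot+s)$ and $\beta(\cdot+s)$. The denominators remain positive, because the word $c=0$ contributes to them. Hence $D_s$ has the sign of
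\begin{equation}\label{eq:numerator}
\sum_{x,y\in L}\alpha(x+s)\beta(y+s)\big(m(x)m'(y)-m'(x)m(y)\big).
\end{equation}
The kernel $\sum_{s\in L}\alpha(x+s)\beta(y+s)$ is symmetric in $x$ and $y$, as the substitution $s\mapsto s+x+y$ shows. The last factor in \eqref{eq:numerator} is antisymmetric. So the sum of \eqref{eq:numerator} over $s\in L$ is zero, and
\[
\min_{s\in L}D_s\le0\le\max_{s\in L}D_s .
\]

Now consider $\lambda(dm):=|G|\min_{a\in H}m(a)\,\bar\mu(dm)$. This measure is dominated by $\mu$, has mass $\ell_H(\mu)$, is invariant under translations by $H$, and is carried by messages with support $H$. We have shown that at most four translates of $\{D\le0\}$ cover $\lambda^{\otimes(n-1)}$-almost everything. They all have the same measure. The same holds for $\{D\ge0\}$, and the claim follows.
\end{proof}

\begin{remark}
The symmetry of the kernel uses $x+x=0$. The argument is therefore specific to characteristic two, and we make no claim for qudits of odd dimension.
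\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:gain}]
Fix a probability vector $b$ and a function $g$, and put $f:=\psi_{b,g}\circ\Phi$. Consider the one-level experiment with possibly different channels $\mu^1,\dots,\mu^n$ in the $n$ coordinates. Define
\[
\mathcal R(\mu^1,\dots,\mu^n):=\E\big(g(X)-f\big)^2,\qquad
I_i(\mu^1,\dots,\mu^n):=\E\Var\big(f\mid C,(m_j)_{j\ne i}\big).
\]
These functions are continuous on $\M^n$, because $f$ is bounded and, given $C$, almost surely continuous. On the diagonal, $\mathcal R(\mu,\dots,\mu)=R_{b,g}(T\mu)$.

\emph{Reduction to one coordinate.} Given $(m_j)_{j\ne i}$, let $b'$ be the conditional law of $C_i$, and let $g'(x):=\E[g(X)\mid C_i=x,(m_j)_{j\ne i}]$. Then $f=\psi_{b',g'}(m_i)$. Given $C_i$, the message $m_i$ is independent of all the other variables. Therefore
\[
\mathcal R=\E\big(g(X)-g'(C_i)\big)^2+\E R_{b',g'}(\mu^i),\qquad I_i=\E V_{b',g'}(\mu^i).
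\]
Neither the first term of $\mathcal R$ nor the law of $(b',g')$ depends on $\mu^i$. We change the channels from $\nu^s$ to $\nu^t$ one at a time, and apply \eqref{eq:steep} to $(b',g')$. This gives
\[
R_{b,g}(T\nu^t)-R_{b,g}(T\nu^s)\ge\sum_{i=1}^n\int_s^t\rho(u)\,I_i(\nu^t,\dots,\nu^t,\nu^u,\nu^s,\dots,\nu^s)\,du,
\]
where $\nu^u$ stands in position $i$. In particular $t\mapsto R_{b,g}(T\nu^t)$ is nondecreasing. An ordered family is continuous outside a countable set. At Lebesgue points of $\rho$ we may therefore let $t\downarrow s$, and obtain
\begin{equation}\label{eq:chain}
\frac{d}{ds}R_{b,g}(T\nu^s)\ge\rho(s)\sum_iI_i(\nu^s,\dots,\nu^s)\quad\text{for almost every }s.
\end{equation}

\emph{The Efron--Stein step.} We have $V_{b,g}(T\nu^s)=\E\Var(f\mid C)$. Fix a value $c$ of $C$ of positive probability. By \eqref{eq:covariance}, after translating $b$ and $g$ by $\pi(c)$, we may assume that $c=0$ and $b(0)>0$. For $s\in E$, Lemma \ref{lem:sign} verifies the hypothesis of Lemma \ref{lem:ES} in Appendix A with $\kappa=\frac14\ell_H(\nu^s)^{n-1}$. For $s\notin E$ we use $\kappa=0$. Averaging over $c$ yields
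\[
\sum_iI_i(\nu^s,\dots,\nu^s)\ge\Big(1+\tfrac18\ell_H(\nu^s)^{n-1}\one_E(s)\Big)V_{b,g}(T\nu^s).
\]
We insert this into \eqref{eq:chain}. The increments of a nondecreasing function dominate the integrals of its derivative, so the proposition follows.
\end{proof}

\subsection{The recursion for the supports}\label{sub:supports}

In this subsection we prove Proposition \ref{prop:supports}. The supports of the messages obey the closed recursion
\begin{equation}\label{eq:supprec}
\supp\Phi(m_1,\dots,m_n)=\pi\Big(N\cap\prod_i\supp m_i\Big).
\end{equation}
For $A\subset G$ put $q_A(\mu):=\mu(\supp m\cap A\ne\emptyset)$ and $q_x:=q_{\{x\}}$. Note that $q_\emptyset=0$, and that $q_A=1$ if $0\in A$. By inclusion--exclusion, the law of the support is a linear function of $(q_A)_A$. Define
\[
\varepsilon(\mu):=1-\max_{A\subset G}\mu(\supp m=A),\qquad
\sigma(\mu):=\max\Big\{\mu(\supp m=\{0\}),\ \min_{x\ne0}q_x(\mu)\Big\}.
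\]
There are eight possible supports, so $\varepsilon\le7/8$. Moreover, for every $A$,
\begin{equation}\label{eq:eps}
\min\{q_A,1-q_A\}\le\varepsilon\le\sum_{x\ne0}\min\{q_x,1-q_x\}\le2\sum_{x\ne0}q_x(1-q_x).
\end{equation}

Let $(\nu_r)$ be an admissible orbit and let $\emptyset\ne A\subset G\setminus\{0\}$. Choose $b=\one_{\{0\}}+K\one_A$ and $g=\one_A$. With $m(A):=\sum_{a\in A}m(a)$ we have
\[
\psi_{b,g}(m)=\frac{Km(A)}{m(0)+Km(A)},\qquad R_{b,g}(\mu)=\int\psi_{b,g}\,d\mu .
\]
The second identity follows from $Km(A)(1-\psi_{b,g})=m(0)\psi_{b,g}$. As $K\to\infty$, the function $\psi_{b,g}$ tends to the indicator of $\{m(A)>0\}$. Writing $q(t)=q_A(\nu_r^t)$, we obtain from \eqref{eq:steep} and \eqref{eq:LS} that
\begin{equation}\label{eq:qineq}
q(t)-q(s)\ge c_J\int_s^th(q(u))\,du
\end{equation}
for each of the three functions $h(q)=q(1-q)$, $h(q)=q\log\frac1q$ and $h(q)=(1-q)\log\frac1{1-q}$. The last two give a large derivative, relative to the variance, for events which are nearly certain or nearly impossible. For this use of logarithmic Sobolev inequalities in threshold problems see \cite{Ro06}.

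We call $t$ \emph{exceptional} for the orbit if
\[
\lim_{r\to-\infty}\sigma(\nu_r^t)=0\quad\text{and}\quad\inf_{r\le0}\varepsilon(\nu_r^t)>0 .
\]

\begin{lemma}\label{lem:nonexceptional}
For almost every non-exceptional $t$ we have $\varepsilon(\nu_0^t)=0$.
\end{lemma}

\begin{proof}
The countably many functions $q_{A,r}(t):=q_A(\nu_r^t)$ are nondecreasing by \eqref{eq:qineq}. Fix $t$ at which they all have finite derivatives, and suppose that $\varepsilon(\nu_0^t)>0$. We show that $t$ is exceptional. Write $\varepsilon_r:=\varepsilon(\nu_r^t)$ and $\sigma_r:=\sigma(\nu_r^t)$. By \eqref{eq:supprec}, all $\varepsilon_r$ are positive.

Let $\rho_r$ be the largest number such that
\[
q_{A,r}'(t)\ge\rho_r\,q_{A,r}(t)\big(1-q_{A,r}(t)\big)\quad\text{for all }A.
\]
It is finite because $\varepsilon_r>0$. By \eqref{eq:qineq} and \eqref{eq:eps},
\begin{equation}\label{eq:rhobase}
\rho_r\ge c_J\log(1/\varepsilon_r)\ge c_J\log(8/7).
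\end{equation}
We claim that
\begin{equation}\label{eq:rhogain}
\rho_{r+1}\ge\rho_r\big(1+\tfrac12\sigma_r^{n-1}\big).
\end{equation}

Fix $\emptyset\ne A\subset G\setminus\{0\}$. Let $f$ be the indicator that the set \eqref{eq:supprec} meets $A$, where the $m_j$ are independent with law $\nu_r^t$. Given $(m_j)_{j\ne i}$, the function $f$ is the indicator that $\supp m_i$ meets
\[
A_i:=\{c_i:\ c\in N,\ \pi(c)\in A,\ c_j\in\supp m_j\text{ for all }j\ne i\}.
\]
The mean of $f$ is multilinear in the laws of the $n$ supports. The product rule gives
\[
q_{A,r+1}'(t)=\sum_i\E\,q_{A_i,r}'(t)\ge\rho_r\sum_i\E\Var\big(f\mid(m_j)_{j\ne i}\big).
\]
With probability at least $\sigma_r^{n-1}$, the other messages make $f$ independent of $m_i$. There are two ways in which this happens, one for each term in the definition of $\sigma$.
\begin{itemize}
\item If $\supp m_j=\{0\}$ for all $j\ne i$, then $A_i=\emptyset$ by \eqref{eq:C1}, and $f=0$.
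\item By \eqref{eq:C2} we can fix $c\in N$ with $\pi(c)\in A$ and $c_i=0$. If $c_j\in\supp m_j$ for all $j\ne i$, then $0\in A_i$, and $f=1$.
\end{itemize}
Lemma \ref{lem:ES} with $\kappa=\sigma_r^{n-1}$ now proves \eqref{eq:rhogain}.

Since $\rho_0<\infty$, the bounds \eqref{eq:rhobase} and \eqref{eq:rhogain} imply that $\sum_r\sigma_r^{n-1}<\infty$ and that $\log(1/\varepsilon_r)$ is bounded. So $t$ is exceptional.
\end{proof}

It remains to show that exceptional points form a null set. We first do so when the supports are small, and then reduce the general case to this one by taking a further limit.

\begin{lemma}\label{lem:small}
Let $E$ be the set of exceptional $t$ such that, for all $r$, we have $|\supp m|\le2$ almost surely under $\nu_r^t$. Then $E$ has measure zero.
\end{lemma}

\begin{proof}
Put $Q_r(t):=\sum_{x\ne0}q_x(\nu_r^t)$. For $t\in E$ we have $Q_r(t)=1-\nu_r^t(\supp m=\{0\})$, which tends to $1$ as $r\to-\infty$. If $E$ had positive measure, we could choose $s<t$ in $E$ such that $E\cap[s,t]$ has positive measure. By \eqref{eq:qineq} and \eqref{eq:eps},
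\[
Q_r(t)-Q_r(s)\ge\frac{c_J}2\int_{E\cap[s,t]}\inf_{j\le0}\varepsilon(\nu_j^u)\,du>0 .
\]
The lower bound does not depend on $r$, while the left side tends to zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:supports}]
Let $E$ be the set of all exceptional points. Choose $r_j\to-\infty$ such that $\tilde\nu_r^t:=\lim_j\nu_{r_j+r}^t$ exists for all $r\le0$ and $t\in J$. This is another admissible orbit.

Each $q_x$ is lower semicontinuous on $\M$, being the measure of an open set. Hence $\min_{x\ne0}q_x(\tilde\nu_r^t)=0$ for $t\in E$ and all $r$. By Lemma \ref{lem:elementary} b), all supports under these channels have at most two elements. Lemmas \ref{lem:nonexceptional} and \ref{lem:small}, applied to the new orbit, give $\varepsilon(\tilde\nu_0^t)=0$ for almost every $t\in E$.

Suppose that there is such a $t$. Since $\tilde\nu_0^t\notin\U_+$, the deterministic support is $\{0,h\}$ for some $h\ne0$. Write $\mu^j:=\nu_{r_j}^t$, so that $\mu^j\to\tilde\nu_0^t$. By lower semicontinuity, $q_h(\mu^j)\to1$. Since $\sigma(\mu^j)\to0$, along a subsequence we have $q_z(\mu^j)\to0$ for some $z\notin\{0,h\}$. Put $y:=z+h$. For $\eta>0$, the inequality \eqref{eq:shift} gives
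\[
q_z(\mu^j)=(\mu^j)_h\big(m(y)>0\big)\ge\eta\,\mu^j\big(m(y)>0,\ m(h)>\eta\big).
\]
Therefore
\[
\limsup_jq_y(\mu^j)\le\limsup_j\mu^j\big(m(h)\le\eta\big)\le\tilde\nu_0^t\big(m(h)\le\eta\big),
\]
and the right side tends to zero with $\eta$. So $q_h\to1$ and $q_y,q_z\to0$ along the subsequence. By \eqref{eq:eps}, $\varepsilon(\mu^j)\to0$, which contradicts $t\in E$.

Thus $E$ is a null set. By Lemma \ref{lem:nonexceptional}, the support under $\nu_0^t$ is deterministic for almost every $t$. It is a subgroup by Lemma \ref{lem:elementary} a), and it is not $\{0\}$ because $\nu_0^t\notin\U_+$. Applying this to the shifted orbits proves the claim for all $r$.
\end{proof}

\subsection{Orbits with supports of order two}\label{sub:two}

\begin{proof}[Proof of Proposition \ref{prop:two}]
By \eqref{eq:supprec} we have $H_{r+1}(t)=\pi(N\cap H_r(t)^n)$. There are three subgroups of order two. A backward infinite orbit of a map which stays in a set of three elements is periodic, with period at most three. Hence $H_{-6j}(t)=H_0(t)$ for all $j\ge0$.

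For the rest of the proof we replace the code by its sixfold concatenation, keeping the notation $n,S,N,\pi,T$. We also replace $\nu_r$ by $\nu_{6r}$. This does not change $\U_+$. Fix $H=\{0,h\}$, and let $E$ be the set of those $t$ under consideration for which $H_0(t)=H$. We may assume that $E$ is nonempty, so that $\pi(N\cap H^n)=H$. For $t\in E$, all $\nu_r^t$ belong to the compact set
\[
\mathcal K:=\{\mu\in\M\setminus\U_+:\ \mu\text{ lives on }H\}.
\]

\emph{Case 1: condition \eqref{eq:C2H} holds.} Among the channels living on $H$, only the perfect one has $\ell_H=0$. So $\ell_H\ge\ell$ on $\mathcal K$ for some $\ell>0$. We apply Proposition \ref{prop:gain} $j$ times, starting from $\nu_{-j}$. By \eqref{eq:budget},
\[
c_J\big(1+\tfrac18\ell^{\,n-1}\big)^j\int_EV_*(\nu_0^t)\,dt\le16\quad\text{for all }j.
\]
Hence $\nu_0^t=\delta_H$ for almost every $t\in E$.

\emph{Case 2: condition \eqref{eq:C2H} fails at some $i$.} We show that $\mathcal K\subset\{\delta_H\}$. In this case $\pr_i$ vanishes on $S\cap H^n$ but not on $N\cap H^n$. The former group has index two in the latter, so $\pi(c)=c_i$ on $N\cap H^n$. By \eqref{eq:C1}, $\pi$ is also a linear function of the other coordinates. Thus there is a set $A\subset\{1,\dots,n\}\setminus\{i\}$ with
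\[
\pi(c)=c_i=\sum_{j\in A}c_j\qquad\text{for all }c\in N\cap H^n .
\]

Let $\mu$ live on $H$. Then $T\mu$ also lives on $H$. Put $y(m):=m(0)-m(h)$ and $M=M(\mu):=\int y\,d\mu$, and let $\chi(0)=1$, $\chi(h)=-1$. For an input $x$ which is uniform on $H$, the posterior mean of $\chi(x)$ is $y$, and the mean of $y$ given $x$ is $\chi(x)M$. It follows that $M=\E y^2\in[0,1]$ and that the minimal mean-square error is $1-M$. In particular $M=0$ only for $\mu=\delta_H$.

Run the one-level experiment with $C$ uniform on $N\cap H^n$ and $X=\pi(C)$. The posterior of $X$ is still $\Phi$. Put $W:=\prod_{j\in A}y(m_j)$. By conditional independence given $C$,
\[
\E\big[(\chi(X)-y(m_i))\,W\big]=(1-M)M^{|A|}=:a .
\]
We compare the optimal estimator of $\chi(X)$ with $y(m_i)+aW$. Since $|W|\le1$, this yields
\[
M(T\mu)\ge M+(1-M)^2M^{2|A|}.
\]
If $M(\mu)>0$, it follows that $M(T^k\mu)\to1$, so $\mu\in\U_+$. Hence $\mathcal K\subset\{\delta_H\}$, and the proof is complete.
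\end{proof}

\section{Proof of Theorem \ref{thm:window} (transition window): Uniform amplification between the traps}\label{sec:window}

The $\sX$-part of a CSS code is a pair $S\subset N\subset\F_2^n$ together with a linear surjection $\pi:N\to\F_2$ with kernel $S$. It inherits \eqref{eq:C1} and \eqref{eq:C2} from the full code. Bit flips at rate one have probability $q(t)=\frac12(1-e^{-2t})$.

We use the notation of Section \ref{sec:phases} with $G=\F_2$, so that $f_k(q(t))=F(\mu_k^t)$. The proofs of Lemmas \ref{lem:elementary} a), \ref{lem:traps}, \ref{lem:initial}, \ref{lem:sign} and of Proposition \ref{prop:gain} apply without change. They use only \eqref{eq:C1}, \eqref{eq:C2}, the bound $|G|\le4$ and the identity $x+x=0$. In the binary case $\ell_G$ vanishes only at the perfect channel, so no backward orbits are needed.

\begin{proof}[Proof of Theorem \ref{thm:window}]
With the sets $O_\pm$ from \eqref{eq:traps}, put
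\[
W_k:=\{t\ge0:\ \mu_k^t\notin O_+\cup O_-\}.
\]
The family $\mu_k$ is continuous and ordered. Hence $B(\mu_k^t)$ is continuous and nondecreasing in $t$, and $\theta(\mu_k^t)$ is continuous and nonincreasing. The sets $O_\pm$ are open, disjoint and forward invariant. They contain $\mu_0^t$ for small and large $t$, respectively. It follows that the $W_k$ are nonempty compact intervals in $(0,\infty)$ which decrease with $k$. Moreover, $\mu_k^t\in O_+$ to the left of $W_k$, and $\mu_k^t\in O_-$ to the right.

On the compact set $\M\setminus(O_+\cup O_-)$ we have $\ell_G\ge\ell$ and $V_*\ge v$ for some $\ell,v>0$. Choose a compact interval $J\subset(0,\infty)$ containing $W_0$. If $t\in W_k$, then $t\in W_j$ for all $j\le k$. Lemma \ref{lem:initial}, Proposition \ref{prop:gain} and \eqref{eq:budget} therefore give
\[
c_J\big(1+\tfrac18\ell^{\,n-1}\big)^k\,v\,|W_k|\le4 .
\]
Thus $|W_k|\le C_0e^{-\gamma k}$ with $\gamma:=\log(1+\frac18\ell^{\,n-1})$. The intervals $W_k$ shrink to a point $t_c$, and we set $q_c:=q(t_c)$.

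Given $\eta>0$, Lemma \ref{lem:traps} provides $j$ such that $F\ge1-\eta$ on $T^jO_+$ and $F\le\frac12+\eta$ on $T^jO_-$. Let $k\ge j$ and suppose that $|q(t)-q_c|>C_0e^{-\gamma(k-j)}$. Since $|q(t)-q_c|\le|t-t_c|$, we have $t\notin W_{k-j}$. So $\mu_{k-j}^t$ lies in $O_+$ if $t<t_c$ and in $O_-$ if $t>t_c$. This gives the two bounds for $k\ge j$; the endpoint $q=1/2$ follows by continuity. Enlarging $C$ makes the statement empty for $k<j$.
\end{proof}

\section*{Appendix A: A strict Efron--Stein inequality}
\addcontentsline{toc}{section}{Appendix A: A strict Efron--Stein inequality}

The case $\kappa=0$ of the following lemma is the inequality of Efron and Stein \cite{ES81}.

\begin{lemma}\label{lem:ES}
Let $f$ be a bounded function of independent variables $m_1,\dots,m_n$, and let $\kappa\in[0,1]$. Suppose that for each $i$, and for almost every pair $m,m'$ of independent values of $m_i$, the difference $D:=f|_{m_i=m}-f|_{m_i=m'}$ satisfies $\PP(D\le0)\ge\kappa$ and $\PP(D\ge0)\ge\kappa$, where the probabilities refer to the remaining variables. Then
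\[
\sum_i\E\Var\big(f\mid(m_j)_{j\ne i}\big)\ge\Big(1+\frac\kappa2\Big)\Var f .
\]
\end{lemma}

\begin{proof}
Let $I_i$ be the $i$-th summand on the left, and put $L_i:=\Var\E[f\mid m_i]$. In the orthogonal Hoeffding decomposition $f=\sum_{U\subset\{1,\dots,n\}}f_U$ we have $\sum_iI_i=\sum_U|U|\,\E f_U^2$ and $\sum_iL_i=\sum_{|U|=1}\E f_U^2$. Hence
\[
2\Var f\le\sum_i(I_i+L_i).
\]
For fixed $m,m'$, the Cauchy--Schwarz inequality gives $\E D\le\E[D\one_{\{D>0\}}]\le((1-\kappa)\E D^2)^{1/2}$, and the same holds for $-D$. So $(\E D)^2\le(1-\kappa)\E D^2$. Averaging over $m,m'$ gives $L_i\le(1-\kappa)I_i$. Therefore $\Var f\le(1-\kappa/2)\sum_iI_i$, which implies the claim.
\end{proof}

\section*{Appendix B: Attraction of the perfect and the useless channel}
\addcontentsline{toc}{section}{Appendix B: Attraction of the perfect and the useless channel}

The first estimate is the usual Bhattacharyya bound \cite{RU08}. The second is a comparison with an erasure channel.

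\begin{proof}[Proof of Lemma \ref{lem:traps}]
We have $B(\mu)=\max_{x\ne0}\int\sqrt{m(x)/m(0)}\,d\mu$. For $a\ne0$, keeping only the word $c=0$ in the numerator of $\Phi(m_1,\dots,m_n)(0)$ gives
\[
\sqrt{\frac{\Phi(m_1,\dots,m_n)(a)}{\Phi(m_1,\dots,m_n)(0)}}\le\sum_{c\in N_a}\prod_i\sqrt{\frac{m_i(c_i)}{m_i(0)}} .
\]
By \eqref{eq:C1}, every $c\in N_a$ has at least two nonzero coordinates. Taking expectations yields $B(T\mu)\le|N|B(\mu)^2$.

The number $\ell_G(\mu)=1-\theta(\mu)$ is the mass of the largest measure $\lambda$ dominated by all $\mu_x$. In the one-level experiment, the law of $(m_1,\dots,m_n)$ given $X=a$ is
\[
\frac1{|S|}\sum_{c\in N_a}\bigotimes_{i=1}^n\big(\lambda+(\mu_{c_i}-\lambda)\big).
\]
Expand the product and keep the terms with at most one factor $\mu_{c_i}-\lambda$. By \eqref{eq:C2}, the coordinate $c_i$ of a uniform word of $N_a$ is uniform on $\pr_iN$ for every $a$. So the sum of these terms does not depend on $a$. Its mass is at least $1-\binom n2\theta(\mu)^2$. Its image under $\Phi$ is dominated by $(T\mu)_a$ for every $a$. Hence $\theta(T\mu)\le\binom n2\theta(\mu)^2$.
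\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM13} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BT09} S. Bravyi and B. Terhal, ``A no-go theorem for a two-dimensional self-correcting quantum memory based on stabilizer codes,'' \emph{New J. Phys.} 11, 043029, 2009.

\bibitem{CRSS98} A. R. Calderbank, E. M. Rains, P. W. Shor, and N. J. A. Sloane, ``Quantum error correction via codes over GF(4),'' \emph{IEEE Trans. Inform. Theory} 44, 1369--1387, 1998.

\bibitem{DS96} P. Diaconis and L. Saloff-Coste, ``Logarithmic Sobolev inequalities for finite Markov chains,'' \emph{Ann. Appl. Probab.} 6, 695--750, 1996.

\bibitem{ES81} B. Efron and C. Stein, ``The jackknife estimate of variance,'' \emph{Ann. Statist.} 9, 586--596, 1981.

\bibitem{Fe08} J. Fern, ``Correctable noise of quantum-error-correcting codes under adaptive concatenation,'' \emph{Phys. Rev. A} 77, 010301(R), 2008.

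\bibitem{FKSS06} J. Fern, J. Kempe, S. N. Simi\'c, and S. Sastry, ``Generalized performance of concatenated quantum codes: a dynamical systems approach,'' \emph{IEEE Trans. Automat. Control} 51, 448--459, 2006.

\bibitem{Go97} D. Gottesman, \emph{Stabilizer Codes and Quantum Error Correction}. Ph.D. thesis, California Institute of Technology, 1997.

\bibitem{KL96} E. Knill and R. Laflamme, ``Concatenated quantum codes,'' arXiv:quant-ph/9608012, 1996.

\bibitem{Ma74} G. A. Margulis, ``Probabilistic characteristics of graphs with large connectivity,'' \emph{Problemy Peredachi Informatsii} 10, 101--108, 1974.

\bibitem{MS56} E. F. Moore and C. E. Shannon, ``Reliable circuits using less reliable relays,'' \emph{J. Franklin Inst.} 262, 191--208 and 281--297, 1956.

\bibitem{PB13} W. Park and A. Barg, ``Polar codes for $q$-ary channels, $q=2^r$,'' \emph{IEEE Trans. Inform. Theory} 59, 955--969, 2013.

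\bibitem{Po06} D. Poulin, ``Optimal and efficient decoding of concatenated quantum block codes,'' \emph{Phys. Rev. A} 74, 052333, 2006.

\bibitem{RDM02} B. Rahn, A. C. Doherty, and H. Mabuchi, ``Exact performance of concatenated quantum codes,'' \emph{Phys. Rev. A} 66, 032304, 2002.

\bibitem{RP24} G. Reeves and H. D. Pfister, ``Reed--Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity,'' \emph{IEEE Trans. Inform. Theory} 70, 920--949, 2024.

\bibitem{RU08} T. Richardson and R. Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.

\bibitem{Ro06} R. Rossignol, ``Threshold for monotone symmetric properties through a logarithmic Sobolev inequality,'' \emph{Ann. Probab.} 34, 1707--1725, 2006.

\bibitem{SP13} A. G. Sahebi and S. S. Pradhan, ``Multilevel channel polarization for arbitrary discrete memoryless channels,'' \emph{IEEE Trans. Inform. Theory} 59, 7839--7857, 2013.

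\bibitem{SHG24} G. M. Sommers, D. A. Huse, and S. Gopalakrishnan, ``Dynamically generated concatenated codes and their phase diagrams,'' arXiv preprint, 2024.

\bibitem{TZ00} J.-P. Tillich and G. Z\'emor, ``Discrete isoperimetric inequalities and the probability of a decoding error,'' \emph{Combin. Probab. Comput.} 9, 465--479, 2000.

\bibitem{YM23} S. A. Yadavalli and I. Marvian, ``Noisy quantum trees: infinite protection without correction,'' arXiv preprint, 2023.

\end{thebibliography}

\end{document}
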